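# The r-ELSV formula for maps with divisible ramification, without localisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leigh proved that the virtual count of covers of $\mathbb P^1$ with ramification divisible by $r$ is given by the $r$-ELSV integral. We give a short proof that uses no localisation theorem. The equation $\sigma^r=df$ has no solutions at infinity, so Bézout's theorem in a projective bundle eliminates $\sigma$. Intersecting with $l$ boundary divisors then turns $f$ into $l$ polynomials in one variable.

## 1. Introduction

### The theorem

We work over $\mathbb C$, with rational Chow groups. Fix $r\ge1$, $g\ge0$ and positive integers $\lambda=(\lambda_1,\dots,\lambda_l)$, $l\ge 1$, such that $m=(2g-2+l+|\lambda|)/r$ is an integer. (Otherwise both moduli spaces in the theorem are empty.) Write
$$\lambda_i=rp_i+(r-1-a_i),\qquad p_i=\lfloor\lambda_i/r\rfloor,\qquad 0\le a_i<r .$$

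Let $M=\overline M_g(\mathbb P^1,\lambda)$ be the stack of relative stable maps with contact orders $\lambda_i$ over $\infty$ at marked points $q_i$ [Li]. Write $f:C\to\mathbb P^1$ for such a map followed by the contraction of its expanded target, and put
$$N=f^*T_{\mathbb P^1}(-\infty),\qquad \mathcal R=\omega_C^{\log}\otimes N .$$
The line bundle $\mathcal R$ has degree $rm$, and the logarithmic differential of the map is a section $\delta$ of $\mathcal R$.

Following [Le1], consider the stacks
$$Z\xrightarrow{\ \nu\ }S\xrightarrow{\ \phi\ }M .$$
An object of $S$ adds an $r$-twisted structure on $C$ (balanced stabilisers $\mu_r$ at all nodes and nowhere else) and a line bundle $L$ with an isomorphism $L^r\cong\mathcal R$. An object of $Z$ further adds a section $\sigma$ of $L$ with $\sigma^r=\delta$. Thus $Z=\overline M^{1/r}_g(\mathbb P^1,\lambda)$ is the proper stack of stable maps with divisible ramification.

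The branch divisor [FP] defines $br:M\to\operatorname{Sym}^{rm}\mathbb P^1$. Dividing it by $r$ defines $\mathtt{br}:Z\to\operatorname{Sym}^m\mathbb P^1$ [Le1]. With the virtual class constructed in §2, set
$$H^r_{g,\lambda}=\int_{[Z]^{\rm vir}}\mathtt{br}^*[\mathrm{pt}].$$

Let $\overline M^{1/r}$ be the stack of stable $r$-twisted $l$-pointed curves of genus $g$ with an $r$-th root of $\omega(-\sum a_iq_i)$. Let $\rho$ be its universal curve and $\mathcal L$ the universal root. The classes $\psi_i$ are always pulled back from $\overline M_{g,l}$.

**Theorem** (Leigh [Le2]).
$$H^r_{g,\lambda}=m!\;r^{m+l+2g-2}\prod_{i=1}^l\frac{(\lambda_i/r)^{p_i}}{p_i!}\int_{\overline M^{1/r}}\frac{c(-R\rho_*\mathcal L)}{\prod_i\left(1-\frac{\lambda_i}{r}\psi_i\right)} .$$
*For $(g,l)=(0,1)$ the integral means $r/\lambda_1^2$, and for $(g,l)=(0,2)$ it means $1/(\lambda_1+\lambda_2)$.*

The first convention is printed as $1/\lambda_1^2$ in [Le2]. The factor $r$ is needed: for $g=0$ and $\lambda=(1)$, the stack $Z$ is a point and $H^r_{g,\lambda}=1$.

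### Previous work

For $r=1$ this is the formula of Ekedahl, Lando, Shapiro and Vainshtein [ELSV]. Its form with virtual classes was proved by virtual localisation, by Fantechi–Pandharipande for $\lambda=(1,\dots,1)$ [FP] and by Graber–Vakil in general [GV1, GV2].

For general $r$, the only proof I know is Leigh's. It constructs an absolute equivariant obstruction theory on $Z$ and determines the torus-fixed loci and their automorphisms. It then computes a virtual normal bundle from vertex, edge and orbifold-node terms, importing the $r=1$ calculation.

Zvonkine conjectured that the same right-hand side computes Hurwitz numbers with completed cycles (see [SSZ]). That was proved by topological recursion in [DKPS]. It concerns a differently defined left-hand side and plays no role here.

### What is new

The theorem is Leigh's, and the proof is new. It rests on two observations.

1. **The section $\sigma$ can be eliminated at the start.** Bézout's theorem expresses the push-forward of the virtual class along $\nu$ in Chern classes (Lemma 1). No further geometry of $Z$ is needed.
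2. **Boundary divisors replace localisation.** The divisor where $q_i$ lies on a rational tail has an invertible equivariant class. The intersection of these $l$ divisors is an explicit smooth space of polynomials (Lemma 3).

So there is no localisation theorem, no analysis of fixed loci and no virtual normal bundle. Leigh's two preparatory theorems, on the absolute obstruction theory and on the fixed locus, are bypassed rather than reproved. The case $r=1$ is proved along with the others.

The use of the scaling action together with the branch morphism comes from [ELSV, FP, GV1]. Segre classes of cones of spin sections are used for $r=2$, for a different purpose, in [HPS].

## 2. Standard tools and the virtual class

We write $\pi$ for universal curves and $\mathbb E$ for the Hodge bundle. For a virtual vector bundle $K$ of rank $k$, put
$$e_u(K)=\sum_{i\ge0}c_i(K)\,u^{k-i}.$$
This is multiplicative in $K$. We use four general facts.

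**(A) Roots** [Ol, Ch]. The stack of $r$-twisted prestable curves is smooth. It arises from the stack of prestable curves by taking a stack-theoretic $r$-th root of the smoothing parameter of each node. On a family of $r$-twisted curves, take a line bundle that comes from the coarse curve and has degree divisible by $r$. Its $r$-th roots form a proper étale stack over the base, whose geometric fibres are $r^{2g}$ copies of $B\mu_r$. In particular, $\phi$ is proper and flat of degree $r^{2g-1}$.

**(B) Virtual pull-backs** [BF, §7], [Ma]. A relative perfect obstruction theory for a morphism $\beta$ defines a pull-back $\beta^!$. It commutes with proper push-forward, flat pull-back and Gysin maps, and it is functorial for compatible triples of obstruction theories. If $\beta$ is smooth, then $\beta^!$ is $\beta^*$ times the Euler class of the obstruction bundle.

**(C) Siebert's theorem** [Si, Theorem 4.6]. The virtual class of a quasi-projective scheme depends only on the scheme and the $K$-theory class of its perfect obstruction theory.

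**(D) Mumford's relation** [Mu]. On $\overline M_{g,l}$ we have $e_u(\mathbb E)\,e_u(\mathbb E^\vee)=u^{2g}$.

### The virtual class

The group $H^1(C,\mathcal R)$ is dual to $H^0(C,N^{-1}(-\sum q_i))$. This vanishes, because $C$ is connected and the line bundle has nonpositive degree on every component and negative degree on some component. So $V=\pi_*\mathcal R$ is a vector bundle of rank $rm+1-g$.

Let $\beta:X\to S$ be the stack of all sections $\sigma$ of $L$. It has the standard relative obstruction theory $(R\pi_*L)^\vee$ ([CL, Proposition 2.5]; see [CLL] for twisted curves). Then $Z\subset X$ is the zero locus of the section $\sigma^r-\delta$ of $V$. Define
$$[S]^{\rm vir}=\phi^*[M]^{\rm vir},\qquad [Z]^{\rm vir}=0_V^!\,\beta^![S]^{\rm vir}.\tag{1}$$
The second class has dimension $rm+(m+1-g)-(rm+1-g)=m$.

This is the class used in [Le2]. To see this, let $\alpha:V\to S$ be the projection and $\tau:X\to V$ the map $\sigma\mapsto\sigma^r$, so that $\nu$ is the base change of $\tau$ along $\delta:S\to V$. Leigh's class is defined by an obstruction theory forming a compatible triple with those of $S$ and $\tau$, and the theory of $\tau$ forms a compatible triple with those of $\alpha$ and $\beta$. By (B), any such theory has virtual class
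$$\tau^![S]^{\rm vir}=\tau^!\delta^!\alpha^*[S]^{\rm vir}=\delta^!\tau^!\alpha^*[S]^{\rm vir}=\delta^!\beta^![S]^{\rm vir},$$
which is (1).

## 3. Passing to meromorphic functions

Let $U\subset M$ be the open substack where the target is not expanded. It parametrises stable meromorphic functions $f$ with polar divisor $D=\sum\lambda_iq_i$. Its virtual class is defined by the obstruction theory $(R\pi_*N)^\vee$ relative to the stack $\mathfrak M_{g,l}$ of prestable curves [GV2, §2.8].

If the target is expanded, the multiplicity of $\infty$ in the branch divisor is the degree of $\omega^{\log}$ on the part of $C$ over the new components. This is positive by stability. Hence $U=br^{-1}(\operatorname{Sym}^{rm}\mathbb A^1)$. Let $S^\circ$ and $Z^\circ$ be the preimages of $U$. All three stacks are proper over $\operatorname{Sym}^{rm}\mathbb A^1$.

Let $T=\mathbb C^*$ scale $\mathbb P^1$ with a positive weight divisible by $r\lambda_1\cdots\lambda_l$, and put $t=c_1^T(T_0\mathbb P^1)$. All the constructions above are natural under automorphisms of $(\mathbb P^1,\infty)$, hence equivariant. From now on we use equivariant Chow groups [EG] with $t$ inverted.

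The space $\operatorname{Sym}^n\mathbb A^1=\mathbb A^n$ has weights $t,2t,\dots,nt$. So its Chow group is freely generated over $\mathbb Q[t^{\pm1}]$ by $[0]=n!\,t^n[\mathbb A^n]$. For a class $\xi$ on $U$, define $\int\xi\in\mathbb Q[t^{\pm1}]$ by
$$br_*\xi=\Big(\int\xi\Big)[0].$$

By definition, $\mathtt{br}_*[Z]^{\rm vir}=H^r_{g,\lambda}[\mathbb P^m]$. This also holds equivariantly, since before inverting $t$ the group $A^T_m(\mathbb P^m)$ is spanned by $[\mathbb P^m]$. Restrict to $\mathbb A^m$, multiply by $m!\,t^m$, and push forward to $\mathbb A^{rm}$. This gives
$$H^r_{g,\lambda}=m!\,t^m\int\phi_*\nu_*[Z^\circ]^{\rm vir}.\tag{2}$$

Write $\langle w\rangle$ for the trivial line bundle of weight $w$. The bundle $T_{\mathbb P^1}(-\infty)$ has degree one, weight $t$ at $0$ and weight $0$ at $\infty$. So over $U$ we have $N=\mathcal O(D)\otimes\langle t\rangle$, and $q_i^*N$ is trivial. The bundle $q_i^*\omega^{\log}$ is trivial too. Therefore
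$$c_1(q_i^*\omega)=t/\lambda_i,\qquad c_1(q_i^*\mathcal R)=c_1(q_i^*L)=0,\qquad \mathcal R(-D)=\omega^{\log}\otimes\langle t\rangle.\tag{3}$$
Over $S^\circ$, the line bundle
$$L'=L\big(-\textstyle\sum(p_i+1)q_i\big)\otimes\langle -t/r\rangle$$
is thus an equivariant $r$-th root of $\omega(-\sum a_iq_i)$. Choosing $L$ is equivalent to choosing $L'$.

## 4. Eliminating $\sigma$

Consider the Laurent series in $h^{-1}$
$$\Gamma(h)=\frac{e_{rh}(V)}{e_h(R\pi_*L)} .$$

**Lemma 1.** *The series $\Gamma(h)\cap[S^\circ]^{\rm vir}$ is a polynomial in $h$. Its value at $h=0$ is $\nu_*[Z^\circ]^{\rm vir}$.*

*Proof.* Work over $S^\circ$. Choose an equivariant resolution $R\pi_*L\simeq[A\to B]$ by vector bundles. One exists by the usual construction, since $L$ pushes forward to a sheaf on the coarse curve that is flat over the base, and $\mathcal R\otimes N$ is relatively ample there.

Then $X$ is the kernel of $A\to B$, and $\beta^!$ is flat pull-back to $A$ followed by $0_B^!$. Indeed, both operations commute with proper push-forward, so it suffices to compare them on smooth quasi-projective varieties $Y$ mapping to $[S^\circ/T]$. There they give two virtual classes of the fibre product $X_Y$ with the same virtual tangent bundle $T_Y+A-B$. These agree by (C).

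Let $\mathrm{pr}:P=\mathbb P(A\oplus\mathcal O)\to S^\circ$ be the bundle of lines, with coordinates $[\sigma:z]$, and let $\zeta=c_1(\mathcal O(1))$. The map $A\to B$ gives a section of $B(1)$ on $P$. Over its zero locus, $\sigma$ is a section of $L\otimes\mathcal O(1)$, so
$$\sigma^r-z^r\delta$$
is a section of $V(r)$. **This section has no zeros with $z=0$**, because $\sigma^r=0$ forces $\sigma=0$ on a reduced curve. Its zero locus is therefore exactly $Z^\circ$.

By (1), the push-forward of $[Z^\circ]^{\rm vir}$ to $P$ is
$$\eta=e_{r\zeta}(V)\,e_\zeta(B)\cap\mathrm{pr}^*[S^\circ]^{\rm vir}.$$
Also $\zeta\cap\eta=0$, since $z$ trivialises $\mathcal O(1)$ on $Z^\circ$.

For a polynomial $F$, the definition of Segre classes says that $\mathrm{pr}_*(F(\zeta)\cap\mathrm{pr}^*\xi)$ is the coefficient of $h^0$ in $F(h)\,e_h(A)^{-1}\cap\xi$. Hence, for $k\ge0$, the coefficient of $h^{-k}$ in $\Gamma(h)\cap[S^\circ]^{\rm vir}$ is $\mathrm{pr}_*(\zeta^k\cap\eta)$. This is $\nu_*[Z^\circ]^{\rm vir}$ for $k=0$, and it vanishes for $k>0$. ∎

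## 5. Rational tails

In §§5–6 assume $2g-2+l>0$.

Let $(C,f)\in U$. An unstable component of the pointed curve $C$ is not contracted by $f$, so it contains a pole $q_i$. It is therefore a *tail*: a smooth rational component with exactly one marking and one node.

Let $\mathfrak B\subset\mathfrak M_{g,l}$ be the open substack of curves whose unstable components are all tails. Let $\Delta_i\subset\mathfrak B$ be the divisor where $q_i$ lies on a tail. These divisors are smooth and meet transversally.

The stabilisation $\kappa:C\to C'$ contracts each tail to a marking $q_i'$ and is an isomorphism elsewhere. It defines a $T$-invariant map $\mathrm{st}:U\to\overline M_{g,l}$. On the universal curve over $\mathfrak B$ we have the usual comparison formulas
$$\kappa^*\omega_{C'}^{\log}=\omega_C^{\log},\qquad \kappa^*q_i'=q_i+(\text{the tail over }\Delta_i).\tag{4}$$
Let $\epsilon:\overline M^{1/r}\to\overline M_{g,l}$ be the forgetful map.

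**Lemma 2.** *There is a $T$-invariant map $b:S^\circ\to\overline M^{1/r}$ over $\mathrm{st}$ such that $R\pi_*L'=b^*R\rho_*\mathcal L$ and, for every $\theta\in A^*(\overline M^{1/r})$,*
$$\phi_*\big(b^*\theta\cap[S^\circ]^{\rm vir}\big)=\mathrm{st}^*(\epsilon_*\theta)\cap[U]^{\rm vir}.$$

*Proof.* Work over the smooth stack $\mathfrak B^{\rm tw}$ of $r$-twisted curves with coarse curve in $\mathfrak B$. Its universal curve is smooth. Let $\kappa$ contract the tails and keep the twisting at the other nodes, and let $E_i$ be the reduced divisor of $i$-th tails. A coarse coordinate at a node is the $r$-th power of a twisted one, so (4) becomes $\kappa^*q_i'=q_i+rE_i$. In particular, $\mathcal O(E_i)$ has degree $-1/r$ on the $i$-th tail.

Since $\omega(-\sum a_iq_i)=\omega^{\log}(-\sum(a_i+1)q_i)$, the rule
$$\mathcal L\longmapsto L'=\kappa^*\mathcal L\big(\textstyle\sum(a_i+1)E_i\big)$$
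sends roots of $\omega_{C'}(-\sum a_iq_i')$ to roots of $\omega_C(-\sum a_iq_i)$. By (A), this is a morphism of proper étale stacks over $\mathfrak B^{\rm tw}$. It is an isomorphism over the dense locus of smooth curves, hence everywhere. Its inverse, applied to the equivariant root $L'$ of §3, defines $b$.

It follows that $S^\circ\to U\times_{\overline M_{g,l}}\overline M^{1/r}$ only adds the twisting at the tail nodes. It is a base change of the $r$-th root construction along the $\Delta_i$, so it is proper and flat of degree one. The displayed formula follows by base change for the proper flat map $\epsilon$.

Finally, $L'/\kappa^*\mathcal L$ is filtered by the sheaves $\kappa^*\mathcal L(kE_i)|_{E_i}$ with $1\le k\le a_i+1$. On a tail, such a sheaf has degree $-k/r\in[-1,0)$. Its push-forward to the coarse $\mathbb P^1$ is $\mathcal O(-1)$, which has no cohomology. Since $R\kappa_*\mathcal O=\mathcal O$, we get $R\pi_*L'=R\pi_*\kappa^*\mathcal L=b^*R\rho_*\mathcal L$. ∎

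Put
$$J=\prod_{i=1}^l\prod_{j=1}^{\lambda_i-1}\frac{jt}{\lambda_i}.$$
This factor will cancel.

**Lemma 3.** *For $\theta\in A^*(\overline M_{g,l})[t^{\pm1}]$,*
$$\int\mathrm{st}^*\theta\cap[U]^{\rm vir}=\frac1{tJ}\int_{\overline M_{g,l}}\frac{\theta\;e_t(\mathbb E^\vee)}{\prod_i(t-\lambda_i\psi_i)} .$$

*Proof.* Pull back the second formula of (4) along $q_i$ and use (3). This gives, on $U$,
$$[\Delta_i]=t/\lambda_i-\psi_i ,$$
which is invertible because $\psi_i$ is nilpotent.

Let $\Delta=\bigcap_i\Delta_i\cong\overline M_{g,l}\times(B\mathbb C^*)^l$ and $U_\Delta=U\times_{\mathfrak B}\Delta$. A family in $U_\Delta$ is a stable curve $C'$ with all $l$ tails attached. Locally on the base, choose a coordinate $x_i$ on the $i$-th tail, equal to $0$ at the node and $\infty$ at $q_i$.

The function $f$ has no poles on $C'$, so there it is a function $c$ on the base. On the $i$-th tail it is a polynomial of degree $\lambda_i$ with constant term $c$. Rescaling $x_i$ makes it monic:
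$$f=x_i^{\lambda_i}+c_{i,1}x_i^{\lambda_i-1}+\dots+c_{i,\lambda_i-1}x_i+c .$$
This determines $x_i$ up to $\mu_{\lambda_i}$. Hence
$$U_\Delta=\overline M_{g,l}\times\big[W/\textstyle\prod_i\mu_{\lambda_i}\big],$$
where $W$ is the vector space of coefficients $(c,c_{i,j})$. Its $T$-weights are $t$ and $jt/\lambda_i$, and their product is $tJ$.

In particular, $U_\Delta$ is smooth over $\Delta$. The kernel of $\mathcal O_C(D)\to\mathcal O_{C'}$ is $\bigoplus_i\mathcal O_{\mathbb P^1}(\lambda_i-1)$, which has no $H^1$. So the obstruction bundle on $U_\Delta$ is $R^1\pi_*N=\mathbb E^\vee\otimes\langle t\rangle$. By (B),
$$\prod_i(t/\lambda_i-\psi_i)\cap[U]^{\rm vir}=e_t(\mathbb E^\vee)\cap[U_\Delta]=\frac{e_t(\mathbb E^\vee)}{tJ}\cap[U_0],$$
where $U_0\subset U_\Delta$ is the locus over $0\in W$.

The stack $U_0$ maps to $0$ under $br$, and to $\overline M_{g,l}$ with degree $1/\prod\lambda_i$. Multiplying by $\theta/\prod(t/\lambda_i-\psi_i)$ and applying $\int$ gives the lemma. ∎

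## 6. Proof of the theorem

Filter $\mathcal R$ and $L$ by order of vanishing at each $q_i$, through $\lambda_i$ and $p_i+1$ steps respectively. By (3), the graded pieces have first Chern classes $0,\ t/\lambda_i,\ 2t/\lambda_i,\dots$. The remaining subsheaves are $\omega^{\log}\otimes\langle t\rangle$ and $L'\otimes\langle t/r\rangle$. The residue sequence gives $R\pi_*\omega^{\log}=\mathbb E+(l-1)\mathcal O$ in $K$-theory. Hence
$$e_{rh}(V)=(rh)^l\,(rh+t)^{l-1}\,e_{rh+t}(\mathbb E)\prod_i\prod_{j=1}^{\lambda_i-1}\Big(rh+\frac{jt}{\lambda_i}\Big),$$
$$e_h(R\pi_*L)=h^l\;e_{h+t/r}(R\pi_*L')\prod_i\prod_{j=1}^{p_i}\Big(h+\frac{jt}{\lambda_i}\Big).$$

In the quotient $\Gamma(h)$, the factors $h^l$ cancel. By Lemma 2, $-R\pi_*L'$ has only finitely many nonzero Chern classes. So $\Gamma(h)$ is the expansion of a rational function whose denominator is a product of factors $h+kt$ with $k\in\mathbb Q_{>0}$.

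Multiply $\Gamma(h)\cap[S^\circ]^{\rm vir}$ by this denominator. By Lemma 1 the result is an identity between polynomials in $h$, in which we may set $h=0$. The denominator is invertible there, so
$$\nu_*[Z^\circ]^{\rm vir}=r^l\,t^{l-1}J\,Q\;e_t(\mathbb E)\,e_{t/r}(-R\pi_*L')\cap[S^\circ]^{\rm vir},\qquad Q=\prod_i\frac{(\lambda_i/t)^{p_i}}{p_i!}.\tag{5}$$

Insert (5) into (2) and apply Lemmas 2 and 3. The factor $J$ cancels, leaving
$$H^r_{g,\lambda}=m!\;r^l\,t^{m+l-2}\,Q\int_{\overline M^{1/r}}\frac{e_t(\mathbb E)\,e_t(\mathbb E^\vee)\,e_{t/r}(-R\rho_*\mathcal L)}{\prod_i(t-\lambda_i\psi_i)} .$$
By (D), the two Hodge factors multiply to $t^{2g}$. This is an identity in $\mathbb Q[t^{\pm1}]$, so we may set $t=r$. Then $e_{t/r}$ becomes the total Chern class, and we obtain the formula of the theorem for $2g-2+l>0$.

## 7. The two unstable cases

Let $g=0$ and $l\le2$. A curve in $U$ is either a line or, when $l=2$, two lines with one marking on each.

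First, $R\pi_*L'$ has no Chern classes of positive degree. Indeed, $L'$ has negative degree on each component, and its total degree $-(2+\sum a_i)/r$ is $-1$ or $-2$.

- If it is $-1$, then $H^0(L')=0$ and $\chi(L')=0$, so $R\pi_*L'=0$.
- If it is $-2$, then either $r=1$, or $l=2$ and $a_1=a_2=r-1$. In both cases $(L')^r\cong\omega^r$, since $\omega^{\log}$ is trivial when $l=2$. By (A), $L'\otimes\omega^{-1}$ is trivial on fibres, so it is pulled back from an $r$-torsion line bundle $\Lambda$ on the base. Thus $R\pi_*L'=\Lambda[-1]$.

So (5) still holds. Moreover $\phi$ has degree $1/r$, and $[U]^{\rm vir}=[U]$ because $H^1(C,N)=0$. At $t=r$, equations (2) and (5) give
$$H^r_{g,\lambda}=m!\,r^{m+l-2}\,Q\cdot I,\qquad I=r^lJ\int[U].$$
It remains to check that $I$ has the stated values. In each case $U$ is a vector space modulo a finite group, so $\int[U]$ is the reciprocal of the group order times the product of the weights.

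**The case $l=1$.** Put $d=\lambda_1$. An affine change of variable, unique up to $\mu_d$, brings $f$ to the form $x^d+c_2x^{d-2}+\dots+c_d$. The weights $jt/d$, for $2\le j\le d$, have product $dJ$. Hence $\int[U]=1/(d^2J)$ and $I=r/\lambda_1^2$.

**The case $l=2$.** The curve is the closure of $\{x_1x_2=s\}$ in $\mathbb P^1\times\mathbb P^1$, with $q_i$ at $x_i=\infty$. We can write $f=c+P_1(x_1)+P_2(x_2)$, where $P_i$ is monic of degree $\lambda_i$ and $P_i(0)=0$. This form is unique up to $\mu_{\lambda_1}\times\mu_{\lambda_2}$. The coefficients of $f$ have weights with product $tJ$, and $s$ has weight $t/\lambda_1+t/\lambda_2$. Hence
$$\int[U]=\frac1{t^2J(\lambda_1+\lambda_2)},\qquad I=\frac1{\lambda_1+\lambda_2}.$$

This completes the proof for all $r$, $g$ and $\lambda$. ∎
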